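\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bO}{\mathbf{\Omega}}

\title[Infinitely many critical clusters on closed surfaces]{Infinitely many critical clusters with arbitrary prescribed volumes on every closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed Riemannian surface carries infinitely many critical points of the weighted multi-perimeter, for any number of chambers, any positive weights, and any prescribed volumes. This answers, in dimension two, a Yau-type question of Andrade, Conrado, Nardulli, Piccione and Resende. More precisely, the critical clusters with given volumes are $L^1$-dense among all measurable partitions with those volumes. The metric is not assumed generic, and the volumes are not assumed small. We construct a nondegenerate weighted geodesic net by tensegrity theory, round it to a net of multiplicity one by discrepancy theory, and meet the volume constraint exactly by a fixed point argument.
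\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed Riemannian manifold can be divided into chambers of prescribed volumes with least total interface area \cite{Almgren,Morgan}. Much less is known about the other critical points of this problem. By analogy with Yau's conjecture on minimal hypersurfaces, Andrade, Conrado, Nardulli, Piccione and Resende \cite[Section~1]{ACNPR} asked whether every closed manifold of dimension $n\geqslant2$ has infinitely many of them. In this paper we settle the case $n=2$ and show that the critical points are in fact dense.

Let $(M^n,g)$ be smooth, closed and connected. Let $N\geqslant2$, and let $\alpha_{ij}=\alpha_{ji}>0$ for $i\neq j$. A \emph{cluster} is a partition $\bO=(\Omega_1,\dots,\Omega_N)$ of $M$ into sets of finite perimeter. Its interfaces are $\Sigma_{ij}=\partial^*\Omega_i\cap\partial^*\Omega_j$, and its multi-perimeter and volume are
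\[
\mathcal P^\alpha_g(\bO)=\sum_{i<j}\alpha_{ij}\mathcal H^{n-1}_g(\Sigma_{ij}),\qquad \mathbf v_g(\bO)=(|\Omega_1|,\dots,|\Omega_N|).
\]
A vector $\mathbf v\in(0,\infty)^N$ is \emph{admissible} if $\sum_i \mathrm v_i=|M|$.

\begin{definition}
A cluster is \emph{critical} if there is a vector of pressures $\lambda\in\mathbb R^N$ such that
\begin{equation}\label{critical}
\sum_{i<j}\alpha_{ij}\int_{\Sigma_{ij}}\operatorname{div}_{\Sigma_{ij}}Y=\sum_{i}\lambda_i\int_{\Omega_i}\operatorname{div}Y
\end{equation}
for every smooth vector field $Y$ on $M$.
\end{definition}

Equation \eqref{critical} is the Euler--Lagrange equation of $\mathcal P^\alpha_g$ under the volume constraint. Our main result is the following.

\begin{theorem}\label{main}
Let $(M^2,g)$ be a closed connected Riemannian surface, let $N\geqslant2$ and $\alpha$ be arbitrary, and let $\mathbf v$ be admissible.
\begin{itemize}
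\item[(i)] There are infinitely many critical clusters with $\mathbf v_g(\bO)=\mathbf v$.
\item[(ii)] For every measurable partition $(U_1,\dots,U_N)$ with volume $\mathbf v$ and every $\varepsilon>0$, there is a critical cluster such that
\[
\mathbf v_g(\bO)=\mathbf v,\qquad \sum_i|\Omega_i\triangle U_i|<\varepsilon,\qquad |\lambda|<\varepsilon,\qquad \mathcal P^\alpha_g(\bO)>\varepsilon^{-1}.
\]
Its interfaces consist of finitely many arcs of constant geodesic curvature.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Statement {\rm(i)} holds on every closed connected manifold that admits a Riemannian submersion with minimal fibers onto a surface. This includes all products with a two-dimensional factor, and the round $\mathbb S^3$.
\end{corollary}

\begin{remark}
We do not settle the question for a general metric in dimension $n\geqslant3$. Our clusters have junctions of high order, which \eqref{critical} allows although they do not occur in minimizers. We do not claim that they are limits of solutions to the Allen--Cahn--Hilliard system.
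\end{remark}

Let us compare Theorem~\ref{main} with earlier work. For the phase-field relaxation with small volumes, finite lower bounds on the number of solutions, in terms of the topology of $M$, were proved in \cite{ACNPR} for three phases and in \cite{ACoNPP} for any number. For the perimeter itself, small critical bubbles and double bubbles were constructed in \cite{PacardXu,DMM}. The recent solutions of the multi-bubble conjecture, see \cite{Wang,LWWXZ} and the references therein, classify minimizers in model spaces. The closest multiplicity result is due to Mazurowski and Zhou \cite{MZ}, see also \cite{JiaoZhu}. It gives infinitely many solutions for generic metrics when $3\leqslant n\leqslant5$, $N=2$ and $\mathrm v_1=\mathrm v_2$. It relies on the involution $\Omega\mapsto M\setminus\Omega$, which preserves no other volume constraint.

On surfaces, geodesic nets were studied by Hass and Morgan \cite{HM}. Liokumovich and Staffa \cite{LS} proved that their union is dense for generic metrics, and Zhou and Zhu \cite{ZZ} constructed networks of prescribed constant curvature. None of these results prescribes the enclosed areas.

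To explain the proof we need some terminology. From now on $n=2$. Fix $r_0>0$ so small that balls of radius at most $10r_0$ are strongly convex and have boundaries of positive curvature. Segments and triangles are geodesic and have diameter less than $r_0$. We write $u(x,y)$ for the unit vector at $x$ pointing to $y$. We write $\kk$ for the space of Killing fields, and also for the space of their restrictions to a given finite set.

\begin{definition}
A \emph{framework} $G$ is a finite set $S\subset M$ of \emph{hubs} together with a set of segments between hubs, called \emph{edges}, which may cross. For $X\in\bigoplus_{a\in S}T_aM$ and a segment $ab$, put
\[
\dot\ell_{ab}(X)=-\langle X_a,u(a,b)\rangle-\langle X_b,u(b,a)\rangle .
\]
\begin{itemize}
\item $G$ is \emph{taut} if every $X$ with $\dot\ell_e(X)\geqslant0$ on all edges $e$ belongs to $\kk$.
\item A \emph{stress} is a family of real weights $w_e$ with $\sum_b w_{ab}u(a,b)=0$ at every hub $a$. We denote by $Q_w$ the Hessian of $\sum w_{ab}\,d(x_a,x_b)$ at $x_a=a$. Its kernel contains $\kk$.
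\item $G$ is \emph{regular} if it is taut and has a stress with $w_e>0$ for all $e$ and $\ker Q_w=\kk$.
\end{itemize}
\end{definition}

Our first ingredient is a supply of regular frameworks. The duality between stresses and expansive motions behind it comes from the theory of tensegrities of Roth and Whiteley \cite{RW}.

\begin{proposition}\label{prop:net}
Every closed connected surface has geodesic triangulations of arbitrarily small mesh whose $1$-skeleton is regular.
\end{proposition}

Interfaces of a cluster cannot carry arbitrary weights. We therefore replace each hub by many nearby \emph{copies}, and each edge by a \emph{bundle} of distinct segments of weight one. For any finite family of points, $\Pi$ denotes the orthogonal projection onto $\kk$ in the sum of their tangent spaces, and $\|\cdot\|$ denotes the supremum norm or the associated operator norm.

\begin{proposition}\label{prop:round}
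Let $G$ be regular. For each hub $a$, let $\tau_a\in T_aM$ be a unit vector parallel to no edge at $a$. There are $\eta_0,C_*>0$ with the following property.

Let $0<\delta\leqslant\eta_0$ and $H>0$. Let $L+1$ be a prime, large in terms of $\delta$ and $H$, and put $\sigma=\delta/(2L)$. Let $c_a$ be unit speed geodesics whose initial data are within $\eta_0$ of $(a,\tau_a)$, and put
\[
x_{a,i}=c_a((i-1)\sigma),\qquad 1\leqslant i\leqslant 2L .
\]
Let $h_{a,i}\in T_{x_{a,i}}M$ satisfy $\|h\|\leqslant H$ and $\Pi h=0$. Then for every edge $ab$ there is a simple bipartite graph $\Gamma_{ab}$ between the copies of $a$ and those of $b$, with even degrees and at least $L^2/C_*$ edges, such that:
\begin{itemize}
\item[(i)] $\big|h_{a,i}+\sum_b\sum_{j:(i,j)\in\Gamma_{ab}}u(x_{a,i},x_{b,j})\big|\leqslant C(\delta,H)L^{-1/3}$ for all $a,i$;
\item[(ii)] $\|(A+\Pi)^{-1}\|\leqslant C_*$, where $2LA$ is the Hessian of the total length of all the $\Gamma_{ab}$.
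\end{itemize}
\end{proposition}

Its proof uses two classical results.

\begin{theoremletter}[\cite{BF,Karp}]\label{BF}
Let $\mathsf M$ be a real matrix with $k$ columns, each of $\ell^1$-norm at most $t$. For every $y\in[0,1]^k$ there is $z\in\{0,1\}^k$ with $\|\mathsf M(z-y)\|\leqslant t$.
\end{theoremletter}

\begin{theoremletter}[P\'olya--Vinogradov, {\cite[Chapter~23]{Dav}}]\label{PV}
The sum of a nonprincipal character modulo $p$ over any interval of integers is $O(\sqrt p\log p)$.
\end{theoremletter}

The bundles will separate $\Omega_1$ from $\Omega_2$. Most of the area of $\Omega_2,\dots,\Omega_N$ will lie in triangular islands suspended inside the faces of the triangulation.

The main difficulty is to obtain $|\Omega_2|=\mathrm v_2$ exactly. The pressure $\lambda_2-\lambda_1$ bends all the segments. We must keep it below a small multiple of $\sigma$, or neighboring segments could collapse onto each other. On the other hand, the bundles enclose an uncontrolled area of order $\delta=2L\sigma$. We overcome this by adding a large number of \emph{fans}. Each fan has a number of segments proportional to $L$, and their responses to the pressure add up.

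Section~\ref{sec:tens} contains the proof of Proposition~\ref{prop:net}, and Section~\ref{sec:round} that of Proposition~\ref{prop:round}. In Section~\ref{sec:ref} we build an approximately critical network. In Section~\ref{sec:mult} we correct it and prove Theorem~\ref{main}.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Tensegrity theory on closed surfaces}\label{sec:tens}

Let $G$ be taut. If $\dot\ell_e(X)\geqslant0$ for all $e$, then $\dot\ell_e(X)=0$ for all $e$. By Stiemke's theorem of the alternative, $G$ has a positive stress. Moreover, the kernel of $X\mapsto(\dot\ell_e(X))_e$ is $\kk$, so
\begin{equation}\label{loads}
\text{every family of forces on $S$ orthogonal to $\kk$ is balanced by real weights on the edges.}
\end{equation}
The edge directions at a hub positively span the tangent plane, since otherwise moving that hub alone would contradict tautness.

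Let $\nu(G)$ be the least nullity of $Q_w$ over all stresses. It is attained on an open dense set of stresses, and hence by a positive one. Thus a taut framework is regular if and only if $\nu(G)=\dim\kk$.

\begin{lemma}\label{ops}
The following operations preserve tautness and do not increase $\nu$:
\begin{itemize}
\item[(a)] adding an edge;
\item[(b)] adding a hub $z$ inside a triangle whose corners are hubs, and joining it to these corners;
\item[(c)] adding a hub $z$ at a transversal interior crossing of two edges, and subdividing both.
\end{itemize}
\end{lemma}

\begin{proof}
Case (a) is clear. In cases (b) and (c), suppose $\dot\ell_e(X)\geqslant0$ on the new framework. The same then holds on the old one, so after subtracting a Killing field we have $X=0$ on $S$. The directions at $z$ positively span, so $X_z=0$.

Let $w$ be a positive stress of least nullity. In case (b), take positive weights on the three new edges that are balanced at $z$. Lengths are invariant under isometries, so the resulting forces on $S$ are orthogonal to $\kk$. By \eqref{loads}, these weights extend to a stress $\omega$. The $X_z$-block of $Q_\omega$ is positive definite. Minimizing $Q_{w+t\omega}$ over $X_z$ gives a form $Q_w+t\widehat Q_\omega$ with the same nullity, and for small $t>0$ this nullity is at most that of $Q_w$.

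In case (c), give each half the weight of its edge. The $X_z$-block is again positive definite. Minimizing the weighted length over $z$ puts $z$ at the crossing and gives back the old weighted length. Hence the nullity is unchanged.
\end{proof}

Suppose that a taut framework has no crossings and that its edges cover the $1$-skeleton of a geodesic triangulation. Each face then lies in a strongly convex ball and has all angles less than $\pi$, so it is a convex polygon. Adding diagonals gives a taut triangulation.

\begin{lemma}\label{taut}
There are taut geodesic triangulations of arbitrarily small mesh.
\end{lemma}

\begin{proof}
Take a geodesic triangulation of small mesh. Choose a finite set $S_1$ containing its vertices such that every point of $M$ is interior to a triangle with corners in $S_1$. Let $S_1\subset S_2\subset\cdots$ be finite sets with dense union, and let $G_k$ consist of all segments with ends in $S_k$.

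\noindent{\bf Claim:} $G_k$ is taut for some $k$.

By compactness there is $c>0$ such that, for every $x\in M$ and unit $\xi\in T_xM$, some $a\in S_1$ with $0<d(x,a)<r_0$ satisfies $\langle\xi,u(x,a)\rangle\geqslant c$. Therefore $\dot\ell\geqslant0$ on $G_k$ implies
\[
\|X\|\leqslant c^{-1}\max_{S_1}|X|.
\]
If the claim fails, we find $X^k$ with $\dot\ell(X^k)\geqslant0$ on $G_k$, whose restriction to $S_1$ is orthogonal to $\kk$ and has norm one. A diagonal subsequence converges to a bounded field $X$ on $\bigcup_kS_k$. The closure $Z\subset TM$ of its graph is compact and projects onto $M$. The inequality $\dot\ell\geqslant0$ holds for any two elements of $Z$ lying over the ends of a segment.

Let $Y$ be a Borel section of $Z$. On the unit tangent bundle put $f(v)=\langle Y,v\rangle$, and let $\phi_s$ be the geodesic flow. The inequality says that $f\circ\phi_s\geqslant f$ for $0<s<r_0$. Since $\phi_s$ preserves the Liouville measure, equality holds almost everywhere. Thus $\langle\nabla_vY,v\rangle=0$ in distributions. By elliptic regularity, $Y$ agrees almost everywhere with a Killing field $\bar Y$.

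For $a\in S_1$ we obtain $\langle X_a-\bar Y_a,u(a,y)\rangle\leqslant0$ for almost every $y$ near $a$. Hence $X=\bar Y$ on $S_1$. This contradicts the normalization and proves the claim.

Now make every transversal crossing of $G_k$ a hub, cut the edges at all hubs, and identify repeated pieces. The first paragraph of the proof of Lemma~\ref{ops} shows that the result is taut. It remains to add diagonals.
\end{proof}

The next proof ends with an instance of Weyl's observation \cite{Weyl} that a conformal field preserving geodesics is a homothety.

\begin{proof}[Proof of Proposition~\ref{prop:net}]
Among the taut triangulations of mesh less than a given small number, choose $G$ with the least $\nu$. Let $w$ be a stress of least nullity and let $X\in\ker Q_w$. We show that $X\in\kk$.

A point $z$ in an open face with corners $a_1,a_2,a_3$ determines positive weights $\omega_i$ balanced at $z$, up to a common factor. Let $\xi(z)\in T_zM$ minimize the Hessian of $\sum\omega_id(z,a_i)$, with the values $X_{a_i}$ held fixed. The field $\xi$ is smooth on each open face.

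Let $J$ be the rotation by $\pi/2$ in a local orientation. Suppose that $z$ moves with velocity $\xi(z)$, and that $b$ moves with velocity $X_b$ if it is a hub and $\xi(b)$ if it lies in an open face. The covariant derivative of $u(z,b)$ then has the form $\rho(z,b)Ju(z,b)$.

\noindent{\bf Claim:} $\rho(z,b)$ takes the same value $\rho(z)$ for $b=a_1,a_2,a_3$ and for every $b=z'$ in an open face with $0<d(z,z')<r_0$.

By continuity we may take $(z,z')$ in general position. Obtain $G'$ from $G$ by applying (b) at $z$ and at $z'$ and adding the edge $zz'$. Operations (c) and (a) turn $G'$ into a triangulation refining $G$. Hence $\nu(G')\geqslant\nu(G)$.

Let $\mathcal C$ be the open cone of stresses $\omega$ of $G'$ whose Hessian is positive definite in $\zeta=(X_z,X_{z'})$. For $\omega\in\mathcal C$ put $\widehat Q_\omega=\min_\zeta Q_\omega(\cdot,\zeta)$. For all $t>0$, the nullity of $Q_w+t\widehat Q_\omega$ is at least that of $Q_w$. This forces $\widehat Q_\omega$ to vanish on $\ker Q_w$. Thus
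\[
\min_\zeta Q_\omega(X,\zeta)=0\qquad\text{for all }\omega\in\mathcal C.
\]
The cone $\mathcal C$ contains a stress $\omega_0$ that vanishes on $zz'$, and its minimizer is $\zeta_0=(\xi(z),\xi(z'))$. The linear function $\omega\mapsto Q_\omega(X,\zeta_0)$ is nonnegative on $\mathcal C$ and zero at $\omega_0$, so it vanishes identically. Hence $\zeta_0$ is the minimizer for every $\omega\in\mathcal C$. Differentiating in $X_z$ and using linearity in $\omega$, we get
\[
\sum_b\omega_{zb}\,\rho(z,b)\,u(z,b)=0\qquad\text{for every stress $\omega$ of $G'$}.
\]
Any weights on the four edges at $z$ that are balanced there extend to a stress: first balance $z'$, then use \eqref{loads}. Taking $\omega_{zz'}=0$ shows that the three numbers $\rho(z,a_i)$ agree. Taking $\omega_{zz'}\neq0$ completes the proof of the claim.

Let $K_g$ be the Gauss curvature. The claim says that, along a unit speed geodesic $\gamma$ starting at $z$, the component $\langle\xi,J\gamma'\rangle$ is given by the solution of
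\begin{equation}\label{jacobi}
f''+K_gf=0,\qquad f(0)=\langle\xi(z),J\gamma'(0)\rangle,\qquad f'(0)=\rho(z).
\end{equation}
If $\gamma$ reaches $a_i$, the same solution gives the normal component of $X_{a_i}$. Using two base points $z$, we see that $\xi$ extends smoothly to $M$ and that $\xi(a)=X_a$ at the hubs.

Since $\langle\nabla_v\xi,Jv\rangle=\rho$ for all unit $v$, we have $\nabla\xi=\varphi\,\mathrm{Id}+\rho J$ for a function $\varphi$. Then \eqref{jacobi} gives $d\rho(v)=-K_g\langle\xi,Jv\rangle$. The Ricci identity gives $K_g\langle\xi,Jv\rangle=-d\rho(v)-d\varphi(Jv)$. So $\varphi$ is constant, and it is zero because $\int_M\operatorname{div}\xi=0$. Thus $\xi$ is Killing and $X\in\kk$.
\end{proof}

\section{Rounding results for weighted nets}\label{sec:round}

Tangent spaces at points near a hub are identified by parallel transport. We need two preliminary results.

\begin{lemma}\label{meanfield}
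For each edge $e=ab$ of $G$, let $\omega_e\in(0,1)$, and let $q_e$ be a quadratic form on $T_xM\oplus T_yM$ depending smoothly on $(x,y)$ near $(a,b)$. Suppose that $q=\sum\omega_eq_e$, evaluated at the hubs, has kernel $\kk$ and positive definite diagonal blocks $D_a$. Then there are $\kappa_0,C>0$ such that the following holds for every $k$.

Take $k$ points $x_{a,i}$ within $\kappa_0$ of each hub $a$. Take matrices $z_e\in[0,1]^{k\times k}$ such that the spectral norm of $z_e-\omega_e\mathbf 1\mathbf 1^T$, and the absolute values of its row and column sums, are at most $\kappa_0k$. Then the operator $A$ of the form
\[
k^{-1}\sum_{e=ab}\sum_{i,j}z_e(i,j)\,q_e(X_{a,i},X_{b,j})
\]
satisfies $\|(A+\Pi)^{-1}\|\leqslant C$.
\end{lemma}

\begin{proof}
First let $x_{a,i}=a$. If $z_e\equiv\omega_e$, then $A+\Pi$ acts as $q+\Pi$ on vectors independent of $i$, and as $D_a$ on vectors with zero mean at each hub. So it is uniformly invertible in the root mean square norm $\|\cdot\|_2$.

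For general $z_e$ the operator changes by $O(\kappa_0)$ in this norm. Hence $(A+\Pi)X=f$ implies $\|X\|_2\leqslant C\|f\|$. The equation at $(a,i)$ then gives
\[
|D_aX_{a,i}|\leqslant\|f\|+C\|X\|_2+C\kappa_0|X_{a,i}|,
\]
and so $\|X\|\leqslant C\|f\|$. Finally, moving the points changes $A+\Pi$ by $O(\kappa_0)$ in the norm $\|\cdot\|$.
\end{proof}

The second lemma is a standard application of iterated rounding, cf.\ \cite{BF,LRS}.

\begin{lemma}\label{degree}
Let $y_e\in[0,1]$ be weights on the edges of a bipartite graph, with integer sums at all vertices. To each vertex $x$ and incident edge $e$ assign $f_{x,e}\in\mathbb R^2$, with $|f_{x,e}-f_{x,e'}|\leqslant t$. Then there are $z_e\in\{0,1\}$ with the same sums at the vertices such that
\[
\Big|\sum_{e\ni x}(z_e-y_e)f_{x,e}\Big|\leqslant6t\qquad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Let $d_x$ be the number of edges of nonintegral weight at $x$. If $d_x>0$, then $d_x\geqslant2$. We vary the nonintegral weights, keeping $\sum_{e\ni x}y_e$ fixed when $d_x>0$ and $\sum_{e\ni x}y_ef_{x,e}$ fixed when $d_x\geqslant7$.

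There are $\sum d_x/2$ variables and at most that many equations. The equations are dependent because the graph is bipartite. So we can move until one more weight becomes integral, and repeat. Once $d_x\leqslant6$, at most six weights at $x$ change further, and their changes sum to zero. The estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $w$ be a stress with $0<w_e<1$ and $\ker Q_w=\kk$. Lemma~\ref{meanfield} applies to the Hessians $q_e$ of the distance, with $\omega=w$. Fix $\kappa>0$ less than half of the resulting $\kappa_0$, of every $w_e$, and of every $1-w_e$. We take $\eta_0$ small in terms of $\kappa$. Below, the constants in $O(\cdot)$ may depend on $\delta$ and $H$, but those denoted by $C$ do not.

Group the copies $2\ell-1$ and $2\ell$ of each hub into a \emph{site} $\ell\in\{1,\dots,L\}$, located at their midpoint $\bar x_{a,\ell}$. Put $B=L^{2/3}$. Divide $\{1,\dots,L\}$ into intervals of even length between $B$ and $3B$, called \emph{blocks}. For weights $y_e(\ell,m)$ on pairs of sites, define the force
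\[
R_{a,\ell}(y)=h_{a,2\ell-1}+h_{a,2\ell}+4\sum_b\sum_m y_{ab}(\ell,m)\,u(\bar x_{a,\ell},\bar x_{b,m}).
\]
For every $y$, the pairing of $R(y)$ with a Killing field of unit norm is $O(\sigma L)=O(1)$. Therefore $\|\Pi R(y)\|=O(1/L)$.

\noindent{\bf Step 1:} An equidistributed pattern.

Let $\phi_e:[0,1]\to\{0,\frac12,1\}$ equal $1$ on $[0,w_e-\kappa/2)$, equal $\frac12$ on $[w_e-\kappa/2,w_e+\kappa/2)$, and vanish elsewhere. With $p=L+1$, consider the matrix $\phi_e(\{\ell m/p\})$. All its row and column sums equal $w_eL+O(1)$. Its singular values on vectors of mean zero are the numbers $|\sum_x\phi_e(x/p)\chi(x)|$, with $\chi$ a nonprincipal character. They are $o(L)$ by Theorem~\ref{PV}. The same holds for the indicator function of $\{\phi_e=\frac12\}$, with $\kappa$ in place of $w_e$.

Set $y_e^0(\ell,m)=\frac12$ if $\ell$ and $m$ lie in the same block, and $y_e^0(\ell,m)=\phi_e(\{\ell m/p\})$ otherwise. Call a pair \emph{free} if its sites lie in different blocks and $y_e^0=\frac12$. Since $w$ is a stress,
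\[
\|R(y^0)\|\leqslant C\eta_0L+o(L).
\]

\noindent{\bf Step 2:} Fractional equilibrium.

Apply Lemma~\ref{meanfield} on the sites, with $q_e=\dot\ell_e^{\,2}$, $\omega_e=\kappa$, and $z_e$ the indicator function of the free pairs. The hypotheses on $q$ follow from tautness. Let $A'$ be the resulting operator, and solve
\[
(A'+\Pi)X=R(y^0)/(4L).
\]
Then $\|X\|\leqslant C\eta_0+o(1)<\frac14$. Add $\dot\ell(X)$ to the weight of every free pair. The new weights $y^1$ lie in $[0,1]$, and
\[
R(y^1)=R(y^0)-4LA'X=4L\,\Pi X .
\]
Hence $R(y^1)=\Pi R(y^1)=O(1/L)$.

\noindent{\bf Step 3:} Rounding the free pairs.

Apply Theorem~\ref{BF} to the free pairs. As rows we take the components of each $R_{a,\ell}$ and, for each hub $a$ and each block $I$ with center $\ell_I$, the components of
\[
\sum_{\ell\in I}R_{a,\ell}\qquad\text{and}\qquad B^{-1}\sum_{\ell\in I}(\ell-\ell_I)R_{a,\ell}.
\]
The columns have bounded $\ell^1$-norm. So all these quantities are $O(1)$ after rounding.

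Give each pair of copies the weight of its pair of sites. Let $R'_{a,i}$ be the resulting force at $x_{a,i}$, including $h_{a,i}$. Taylor expansion at the midpoints gives
\[
R'_{a,2\ell-1}+R'_{a,2\ell}=R_{a,\ell}+O(\sigma^2L),\qquad R'_{a,2\ell-1}-R'_{a,2\ell}=O(1).
\]
From now on we regard blocks as sets of copies, and we let $t_i$ be $i$ minus the center of its block. On each block, the orthogonal projection of $R'_{a,i}$ onto the affine functions of $i$ is $O(1/B)$. Thus
\[
R'_{a,i}=r_i+O(1/B),\qquad r_i=O(1),\qquad \sum_ir_i=\sum_it_ir_i=0 .
\]
All weighted degrees are even integers, because each block has an even number of sites. The only nonintegral weights are the weights $\frac12$ inside the blocks.

\noindent{\bf Step 4:} Correction inside the blocks.

Fix a hub $a$, a block $I$, and two nonparallel edges $ab_1$, $ab_2$. For $i,j\in I$ and $k=1,2$, write
\[
u(x_{a,i},x_{b_k,j})=u_k+\sigma t_im_k+\sigma t_jn_k+O(\sigma^2B^2).
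\]
The vector $n_k$ is orthogonal to $u_k$. Its length is bounded below, because $c_{b_k}$ is transversal to $ab_k$. So $r_i=r_i^1n_1+r_i^2n_2$ with $r_i^k=O(1)$. For $i,j\in I$, add
\[
-\frac{r^k_i\,t_j}{\sigma\sum_{l\in I}t_l^2}=O\Big(\frac1{\sigma B^2}\Big)=o(1)
\]
to the weight of the pair $(i,j)$ over $ab_k$.

These increments have zero row and column sums. They change the force at $x_{a,i}$ by $-r_i+O(\sigma B)$. They change the force at $x_{b_k,j}$ by only $O(\sigma B)$, because $\sum_i r_i^k=\sum_i t_ir^k_i=0$. After doing this for all $a$ and $I$, every force is $O(1/B+\sigma B)=O(L^{-1/3})$.

\noindent{\bf Step 5:} Conclusion.

Apply Lemma~\ref{degree} in each block over each edge, with the vectors $u$ as $f$ and with $t=O(\sigma B)$. This gives graphs $\Gamma_{ab}$ with even degrees that satisfy (i). The adjacency matrix of $\Gamma_e$ differs from the doubled matrix $\phi_e(\{\ell m/p\})$ in at most $2L(\kappa+o(1))$ entries of each row and each column. This gives the bound on the number of edges, and Lemma~\ref{meanfield} gives (ii).
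\end{proof}

\section{Construction of the reference network}\label{sec:ref}

Fix $(U_1,\dots,U_N)$ and $\varepsilon$ as in Theorem~\ref{main}. Dividing all weights by $\alpha_{12}$, we assume that $\alpha_{12}=1$. We call the index of a chamber its \emph{color}.

\subsection{Colored triangulation}
Take a regular triangulation of very small mesh. Its faces can be colored so as to approximate $(U_i)$ in $L^1$ as closely as we wish. Reserve distinct faces $T',T'',T_2,\dots,T_N$ of color $1$. The \emph{target area} of color $j$ is $\mathrm v_j$ for $j\geqslant3$, and $\mathrm v_2-|T''|/2$ for $j=2$.

First give color $1$ to a few more faces, so that each color $j\geqslant2$ is below its target. Next use (b) to subdivide the unreserved faces of color $1$ into triangles of tiny area. Transfer some of them to color $j$ until its deficit lies in $(0,|T_j|)$. Finally, subdivide $T_j$ at a point $q_j$ so that one of the three pieces has exactly the missing area, and give that piece color $j$.

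The triangulation is still regular. If the mesh was small enough, the colored partition is within $\varepsilon/2$ of $(U_i)$, and $|T''|<\varepsilon/8$.

\subsection{Islands}
Let $T$ be a face of color $j\geqslant2$ with corners $p_1,p_2,p_3$. Its \emph{island} is the closed triangle $D$ whose vertices lie on the bisectors of $T$, at a small distance $s$ from the corners. For $j\geqslant3$ we move $q_j$ slightly, so that the islands of color $j$ have total area exactly $\mathrm v_j$. The sides of $D$ have weight $\alpha_{1j}$.

By (b), add a hub $p_k'\in T$ so close to $p_k$ that its three edges and the thin triangle $p_kp_{k+1}p_k'$ miss $D$. Indices are taken modulo $3$.

Let $y$ be a vertex of $D$, with interior angle $\vartheta$. Fix an integer $m>\max\{2,2\alpha_{1j}\}$ and define $\beta\in(\pi/3,\pi/2)$ by $m\cos\beta=\alpha_{1j}\cos(\vartheta/2)$. Take distinct angles $\beta_1,\dots,\beta_m$ very close to $\beta$ with
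\[
\sum_l\cos\beta_l=m\cos\beta.
\]
Draw the $2m$ rays from $y$ that make angles $\pm\beta_l$ with the outer bisector of $D$. We can choose the $\beta_l$ so that the lines of these rays contain no hub of $T$ and no other vertex of $D$.

Just before leaving $T$, each ray passes through one of the open thin triangles. Pick a point of the ray there, called an \emph{anchor}, and make it a hub by applying (b) in that thin triangle. The segment from $y$ to an anchor is a \emph{spoke}. The segment joining the two anchors of angles $\pm\beta_l$ is a \emph{chord}.

Spokes and chords have weight one and are not edges of the framework. The forces at $y$ are balanced. Each chord bounds, together with its two spokes, a triangle that meets $D$ only at $y$. Let $E_0$ be the symmetric difference of all these triangles.

As $s\to0$, the angle $\beta$ stays away from $\pi/2$ and the spokes have length $O(s)$. So the Hessian of the weighted length with respect to the three vertices of $D$ is at least a positive multiple of $1/s$.

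Now keep the anchors fixed, bend the sides of $D$ outward with small constant curvature $k$, and restore the balance at the vertices. The vertices move by $O(s|k|)$. The area changes by $(b_D+O(s))k+O(k^2)$, where $b_D$ is bounded below by a positive constant. We fix $s$ so small that
\begin{equation}\label{island}
\text{each island is nondegenerate, and its area has positive derivative in $k$ at $k=0$.}
\end{equation}

\subsection{Auxiliary triangles}
By (b), add three hubs in $T''$ spanning a triangle $\Delta$ such that
\begin{equation}\label{area2}
|\text{islands of color }2|+|E_0|+|\Delta|=\mathrm v_2 .
\end{equation}
This is possible because the required area is $|T''|/2+O(s)$. Also add three hubs $a_1,a_2,a_3$ spanning a triangle in $T'$. Let $G$ be the final framework. It is regular by Lemma~\ref{ops}.

The \emph{basic segments} are the edges of $G$, the spokes, the chords, and the sides of $\Delta$ and of $a_1a_2a_3$. We choose the hubs $p_k'$, the anchors and these last six hubs in general position: each one avoids the lines through two other marked points of its face, and the lines of the rays on which it is not required to lie. Then two basic segments meet in at most one point. If they do meet, they are transversal, or they leave a common hub in opposite directions. Only the spokes touch the islands.

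Fix a point $o_*$ inside $a_1a_2a_3$. For $o$ near $o_*$, choose smooth weights $\omega_k(o)\in(0,\frac12)$ with $\sum_k\omega_k(o)u(o,a_k)=0$. At each hub $a$, choose $\tau_a$ transversal to all basic segments at $a$ and, if $a=a_k$, to $a_ko_*$. Let $\eta_0$ and $C_*$ be given by Proposition~\ref{prop:round}.

Everything constructed so far is now fixed. The remaining parameters are chosen in the order
\begin{equation}\label{order}
c\ \text{small},\qquad \varrho\ \text{small},\qquad F\ \text{large and even},\qquad \delta\ \text{small},\qquad L\ \text{large}.
\end{equation}
From now on, the constants $C$, $C_i$ and those in $O(\cdot)$ are independent of these five parameters. The constants in $O_F(\cdot)$ may depend on all choices made before $\delta$. The symbol $o(1)$ refers to $L\to\infty$. As before, $L+1$ is prime and $\sigma=\delta/(2L)$.

\subsection{Fans}
Choose points $o_1,\dots,o_F$ within $\varrho$ of $o_*$ such that the segments $o_fa_k$ are transversal to one another and to the basic segments. Let $c_a$ be the geodesic with initial data $(a,\tau_a)$, and define the copies $x_{a,i}$ as in Proposition~\ref{prop:round}.

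For each $f$ and $k$, join $o_f$ to $2\lfloor\omega_k(o_f)L\rfloor$ consecutive copies of $a_k$. Start from the first copy if $f$ is odd and from the second if $f$ is even. Each such family of segments is a \emph{fan}. Move the \emph{center} $o_f$ by $O(\delta)$ so that it is exactly balanced.

In a fan, the thin sector between the segments to the copies $i$ and $i+1$ is \emph{shaded} when $i\equiv f\pmod2$. Every segment of the fan borders exactly one shaded sector. Let $\mathcal S=O(F\delta)$ be the sum of the areas of all shaded sectors.

An even number of copies of $a_k$ have received an odd number of fan segments. Group them in pairs, and join both members of the $l$-th pair to the $l$-th copy of $a_{k+1}$. These \emph{closing segments} form a bundle along $a_ka_{k+1}$.

Move one vertex of $\Delta$, together with its geodesic $c_a$ and its copies, by $O(F\delta)$ so that $|\Delta|$ decreases by exactly $\mathcal S$.

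\subsection{Bundles}
The spokes, the chords and the sides of $\Delta$ end at the first copies of their hubs. Let $h_{a,i}$ be the sum of the unit vectors leaving $x_{a,i}$ along these segments, the fan segments and the closing segments. Then $\|h\|=O_F(1)$. The island vertices and the centers are balanced, so the invariance of length under isometries gives $\Pi h=0$. For small $\delta$, Proposition~\ref{prop:round} provides the bundles $\Gamma_{ab}$.

We call \emph{strings} the segments of the bundles $\Gamma_{ab}$ and the segments used to define $h$. The sides of the islands are not strings. An even number of strings ends at every copy, every center and every island vertex.

\section{Multiplicity and density}\label{sec:mult}

\subsection{Framework}
Put $\mu=c\sigma$ and $\lambda_1=0$. For a constant $C_1$ chosen below, let $\mathfrak K$ be the set of triples $(X,\theta,\lambda)$ such that:
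\begin{itemize}
\item $X=(X_{a,i})$ satisfies $\|X\|\leqslant C_1\mu$;
\item $\theta$ assigns to each string a function in the unit ball of $L^\infty(0,1)$;
\item $|\lambda_2|\leqslant\mu$, and $|\lambda_j|\leqslant\sqrt\sigma$ for $j\geqslant3$.
\end{itemize}
With the weak-$*$ topology on $\theta$, the set $\mathfrak K$ is compact and convex.

Each triple defines a deformed network. Move each copy to $\exp_{x_{a,i}}X_{a,i}$. Fix an orientation near each string, and replace the string by the nearby solution $\gamma:[0,1]\to M$ of
\begin{equation}\label{ode}
\nabla_{\gamma'}\gamma'=\lambda_2\,\theta(t)\,|\gamma'|\,J\gamma'
\end{equation}
with the new endpoints. Bend the sides of the islands of color $j$ outward with curvature $\lambda_j/\alpha_{1j}$. Finally, choose the positions of the island vertices and of the centers so that the weighted unit tangents are balanced there.

These positions exist and are locally unique by the implicit function theorem. For the islands we use \eqref{island}. For a center, the Hessian divided by $L$ is uniformly positive definite. The island vertices move by $O(\sqrt\sigma)$ and the centers by $O(\mu)$. The strings of the bundles and fans move by $O(\mu)$ in $C^1$.

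Solutions of \eqref{ode} are bounded in $W^{2,\infty}$, and the equation passes to weak-$*$ limits in $\theta$. By uniqueness, the network depends continuously on $(X,\theta,\lambda)$ in the $C^1$ topology.

Let $\mathbf f_{a,i}$ be the sum of the unit tangents leaving the displaced copy, transported back to $x_{a,i}$. At most $O(L)$ strings of the $\Gamma_{ab}$ end there, and only $O_F(1)$ other strings. By Proposition~\ref{prop:round}(i),
\[
\Big\|\frac{\mathbf f}{2L}+AX\Big\|\leqslant C(\mu+\|X\|^2)+o(1/L),
\]
with $C$ independent of $C_1$. Since $\mu=c\delta/(2L)$, the choice $C_1=2CC_*$ ensures, for large $L$, that
\begin{equation}\label{Xnew}
\widetilde X:=(A+\Pi)^{-1}\Big(\frac{\mathbf f}{2L}+AX\Big)\qquad\text{satisfies}\qquad\|\widetilde X\|\leqslant C_1\mu .
\end{equation}

\subsection{The associated cluster}

\begin{lemma}\label{transversal}
If $c$ is small, then for every element of $\mathfrak K$ any two deformed strings meet in a finite set. The choice of $c$ is independent of $\varrho$, $F$, $\delta$ and $L$.
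\end{lemma}

\begin{proof}
Write the strings of one bundle or fan as graphs in Fermi coordinates along the underlying segment. There are no conjugate points, and the geodesics $c_a$ are uniformly transversal to the segment. Two distinct undeformed strings differ by at least $\sigma$ at one end. Therefore their graphs $\psi_1,\psi_2$ satisfy
\[
|\psi_1-\psi_2|+|\psi_1'-\psi_2'|\geqslant\sigma/C\qquad\text{everywhere}.
\]
In a fan we even have $|\psi_1'-\psi_2'|\geqslant\sigma/C$. For small $c$, these bounds persist, with half the constant, under deformations of size $O(c\sigma)$. So the strings are transversal, and strings of the same fan meet only at its center.

Strings over transversal segments are transversal when $\delta$ is small. Strings over two segments that leave a hub in opposite directions could meet only within $O(\mu)$ of their endpoints there. Distinct copies are at least $\sigma$ apart, so such strings meet at most in a common endpoint.
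\end{proof}

The deformed strings form a cycle modulo two. It is the sum of the following cycles:
\begin{enumerate}
\item the bundles $\Gamma_{ab}$;
\item the boundary of $\Delta$, and those of the triangles formed by a chord and its two spokes;
\item the boundaries of the shaded sectors, each closed by the short geodesic between its two copies;
\item for each $k$, the closing segments from $a_k$ to $a_{k+1}$, together with the short geodesics in (3) near $a_k$.
\end{enumerate}
Each cycle lies in a small disc, where it bounds the set of points of odd winding number. For types (1) and (4) we take a disc of width $O(\delta)$ around the underlying segment. These thin discs have total area at most $C_0\delta$.

Let $E$ be the symmetric difference of all the bounded sets. Its closure meets the islands only at their vertices. Let $\Omega_2$ be the union of $E$ and the islands of color $2$. For $j\geqslant3$, let $\Omega_j$ be the union of the islands of color $j$. Let $\Omega_1$ be the rest of $M$. By Lemma~\ref{transversal}, up to finitely many points, every string is a multiplicity one interface between $\Omega_1$ and $\Omega_2$. The only other interfaces are the sides of the islands, and they border $\Omega_1$.

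On each string, put $\widetilde\theta(t)=1$ if $J\gamma'(t)$ points into $\Omega_2$, and $\widetilde\theta(t)=-1$ otherwise. For all but finitely many $t$, this value is unchanged by small $C^1$ perturbations of the network. By dominated convergence, $\widetilde\theta$ depends continuously on $(X,\theta,\lambda)$. So do the areas $|\Omega_j|$.

\subsection{Area estimates}

\begin{lemma}\label{areas}
The parameters \eqref{order} can be chosen so that the following holds whenever $\widetilde\theta=\theta$. If $j\geqslant2$ and $\lambda_j$ is an endpoint of its interval, then $|\Omega_j|-\mathrm v_j$ is nonzero and has the sign of $\lambda_j$.
\end{lemma}

\begin{proof}
Let $j\geqslant3$. The anchors move by $O(\sigma)$ and the spokes have curvature $O(\sigma)$. By \eqref{island},
\[
|\Omega_j|=\mathrm v_j+m_j\lambda_j+O(\sigma)
\]
with a fixed $m_j>0$. This proves the assertion when $|\lambda_j|=\sqrt\sigma$.

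For $j=2$, let $\mathcal S'$ be the sum of the areas of the deformed shaded sectors. Distinct fans have width $O(\delta)$ and are transversal, so their overlaps have area $O_F(\delta^2)$. By \eqref{area2} and the displacement of the vertex of $\Delta$,
\begin{equation}\label{noise}
\big|\,|\Omega_2|-\mathrm v_2-(\mathcal S'-\mathcal S)\big|\leqslant C_0\delta+O_F(\delta^2)+o(1).
\end{equation}

\noindent{\bf Claim:} There is a fixed $b>0$ such that
\[
\mathcal S'-\mathcal S=FL\big(b\lambda_2+\mathrm{err}\cdot\mu\big),\qquad |\mathrm{err}|\leqslant C\varrho+O_F(\delta)+o(1).
\]

We write $\mathrm{err}$ for any quantity obeying this bound. Consider the string from $o_f$ to the $i$-th copy of $a_k$. Outside a portion of length $O_F(\delta)$, it avoids the other fans and all the thin discs. Away from that portion, $\Omega_2$ lies on the side of its shaded sector. Since $\theta=\widetilde\theta$, a positive $\lambda_2$ makes the string bulge out of that sector.

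Let $X_{o_f}$ be the displacement of the center. Linearizing \eqref{ode}, we find that the signed area swept by the string, in the direction of increasing $i$, is
\[
\Psi_k(X_{a_k,i})+\Psi_k'(X_{o_f})\pm b_k\lambda_2+\mathrm{err}\cdot\mu .
\]
The sign is $-$ for the first string of a sector and $+$ for the second. The linear forms $\Psi_k,\Psi_k'$ and the number $b_k$ depend only on the segment $o_*a_k$. Explicitly, $b_k$ is the integral along this segment of the solution of $-\psi''-K_g\psi=1$ with zero boundary values. In particular $b_k>0$.

The short side of a sector contributes $O(\sigma^2)$. Hence the area of the shaded sector $(i,i+1)$ changes by
\[
\Psi_k(X_{a_k,i+1})-\Psi_k(X_{a_k,i})+2b_k\lambda_2+\mathrm{err}\cdot\mu .
\]
We sum this over the two fans from $o_{2l-1}$ and $o_{2l}$ to $a_k$. The first uses odd $i$ and the second uses even $i$, and their numbers of sectors differ by $O(\varrho L+1)$. So the terms in $\Psi_k$ telescope, up to $O((\varrho L+1)\mu)$. Summing over $l$ and $k$ proves the claim, with $b=2\sum_k\omega_k(o_*)b_k$.

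Choose $\varrho$ so that $C\varrho<b/4$. Then choose $F$ so that $Fbc/4>2C_0$, and finally take $\delta$ small and $L$ large. Recall that $L\mu=c\delta/2$. For $\lambda_2=\pm\mu$ we get
\[
\pm(\mathcal S'-\mathcal S)\geqslant Fbc\delta/4>2C_0\delta,
\]
which exceeds the right-hand side of \eqref{noise}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
For $j\geqslant2$, let $\widetilde\lambda_j$ be the point of the interval allowed for $\lambda_j$ that is nearest to $\lambda_j-(|\Omega_j|-\mathrm v_j)$. By \eqref{Xnew}, the map
\[
(X,\theta,\lambda)\longmapsto(\widetilde X,\widetilde\theta,\widetilde\lambda)
\]
sends $\mathfrak K$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point. Let $\bO$ be the associated cluster.

\noindent{\bf Claim 1:} $\mathbf v_g(\bO)=\mathbf v$.

If $\lambda_j$ were an endpoint of its interval, Lemma~\ref{areas} would give $\widetilde\lambda_j\neq\lambda_j$. So $\lambda_j$ is an interior point, and $\widetilde\lambda_j=\lambda_j$ means that $|\Omega_j|=\mathrm v_j$. This holds for all $j\geqslant2$, and therefore also for $j=1$.

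\noindent{\bf Claim 2:} $\bO$ is critical.

Since $\theta=\widetilde\theta$, every interface $\Sigma_{1j}$ consists of finitely many arcs with curvature vector $-(\lambda_j/\alpha_{1j})\mathbf n_j$, where $\mathbf n_j$ is the outer normal of $\Omega_j$. Integrate by parts along each string and each side of an island. The strings are $C^{1,1}$, so their crossings produce no boundary terms. The island vertices and the centers are balanced. For every smooth field $Y$ we obtain
\begin{equation}\label{firstvar}
\sum_{i<j}\alpha_{ij}\int_{\Sigma_{ij}}\operatorname{div}_{\Sigma_{ij}}Y-\sum_i\lambda_i\int_{\Omega_i}\operatorname{div}Y=-\sum_{a,i}\langle\mathbf f_{a,i},\widehat Y_{a,i}\rangle .
\end{equation}
Here $\widehat Y_{a,i}$ is the value of $Y$ at the displaced copy, transported back to $x_{a,i}$.

By \eqref{Xnew}, the equation $\widetilde X=X$ says that $\mathbf f=2L\,\Pi X$. So $\mathbf f_{a,i}=Y(x_{a,i})$ for some Killing field $Y$. For this $Y$, the left-hand side of \eqref{firstvar} vanishes. Since $\kk$ is finite-dimensional and a Killing field is determined by its values at the hubs, the right-hand side equals
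\[
-(1+O(\sigma))\sum_{a,i}|Y(x_{a,i})|^2.
\]
Hence $\mathbf f=0$, and \eqref{firstvar} becomes \eqref{critical}.

The cluster differs from the colored triangulation only on $\Delta$ and on a set of area $O(s)+O(F\delta)$. So it is within $\varepsilon$ of $(U_i)$, provided $s$ and $\delta$ were taken small. The pressures are $O(\sqrt\sigma)$, and the perimeter is at least $L^2/C$. Taking $L$ large proves (ii). Since the perimeters are unbounded as $\varepsilon\to0$, (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\pi$ be the submersion. Its fibers are minimal, so they all have the same volume. Thus taking preimages multiplies volumes and perimeters by a fixed constant. For the same reason, the preimage of an arc of geodesic curvature $k$ has mean curvature $k$. Along the fiber over a junction, the conormals are the horizontal lifts of the unit tangents, so they are balanced. Hence the preimages of the clusters given by Theorem~\ref{main} satisfy \eqref{critical}.
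\end{proof}

\end{document}
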